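\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\tv}[1]{\left\Vert #1 \right\Vert_{\mathrm{TV}}}

\title{A Short Convergence Proof for Hybrid and Systematic Scan \\
  Gibbs Samplers in Robust Bayesian Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Backlund, Hobert, Jung and Khare gave sufficient conditions for the
geometric ergodicity of the systematic scan (SS) and hybrid scan (HS)
Gibbs samplers for linear regression with scale mixtures of normal
errors and independent priors.  A short proof of their theorem is
given here.  The complete data posterior is a product measure
multiplied by a weight that is at most one and that decreases in the
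error precision and in each latent variable.  These two properties
alone yield a global minorization for both samplers at once, with no
drift function and no calculation involving a normal or gamma density.
Both samplers are therefore uniformly ergodic whenever the mixing
density has a finite moment of order one half.  Unless the design
matrix is zero, that moment is needed for the samplers to be defined;
the zero design is treated separately.  The uniform conclusion was
recently obtained for the SS sampler by de la Cruz and Humeniy, and it
appears to be new for the HS sampler.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\pi(\beta,\tau,z)$ be a posterior distribution in which $\beta$
and $\tau$ are parameters and $z$ is latent data, and suppose that
each of the three full conditionals can be sampled.  The systematic
scan (SS) Gibbs sampler updates $z$, $\tau$ and $\beta$ in turn.  The
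\textit{hybrid scan} (HS) Gibbs sampler of \citet{bhjk} updates $z$
and then just one of $\tau$ and $\beta$, chosen by a coin flip.  Each
defines a Markov chain on the pair $(\beta,\tau)$.  Such a chain, with
Markov transition function (Mtf) $K$ and target $\Pi$, is
\textit{geometrically ergodic} if there are $\rho<1$ and a finite
function $C$ such that
\[
\tv{K^n(s,\cdot)-\Pi} := \sup_A |K^n(s,A)-\Pi(A)| \le C(s)\rho^n
\]
for all $n$ and all starting points $s$.  It is \textit{uniformly
  ergodic} if $C$ can be taken constant.

The main convergence theorem proved by \citet{bhjk}, their Theorem~2,
concerns these two chains in a linear regression model whose errors
are a scale mixture of normals with mixing density $h$.  (Their
Theorem~1, on a different model, is quoted from \citet{ah}.)  Their
proof verifies a drift condition for each chain.  It bounds the
conditional mean of $\beta$ uniformly in $(\tau,z)$ through a matrix
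lemma of \citet{kh}, and it invokes the theory of petite sets.  For
the HS chain, the drift is obtained only for small selection
probabilities, and a comparison theorem of \citet{jrr} supplies the
remaining ones.

Later work has used direct minorization.  \citet[Section~4]{hamura}
proved that the two-block sampler for the conjugate prior is uniformly
ergodic when the design has full rank and $\int \sqrt{z}\,h(z)\,dz <
\infty$.  The work closest to ours is
\citet[Proposition~1]{dh}, who proved uniform ergodicity of the SS
sampler of \citet{bhjk} under this moment condition, also allowing an
unknown tail parameter.  According to the outline in their
Section~3.4, on which we base our comparison, they minorize the
two-step kernel by means of bounds on the normal covariance matrix of
$\beta$ and on the gamma rate of $\tau$.  Their proposition does not
include the HS sampler.

Our proof never looks at the parametric form of a full conditional,
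and it treats the two scans together.  The idea is as follows.  A
fresh draw of $\tau$, or of any coordinate of $z$, falls below a fixed
level with probability at least $1/2$, whatever the current state.
Once they are all below that level, the next draws of $\beta$ and $z$
have a fixed positive chance of forgetting the past.  Both facts take
one line to check.

The individual ingredients have precedents.  The first fact is a
special case of the stochastic ordering of exponentially tilted
distributions, which is applied to the latent data by \citet{hamura}
and by \citet[Lemma~3]{dh}.  The second rests on discarding a
normalizing constant that is at most one, as in the analysis of the
independence sampler \citep{mt}; the determinant bound of \citet{ch}
is a Gaussian relative of this step.  Entering a small set with
uniformly positive probability is a standard route to uniform
ergodicity \citep[see, e.g.,][]{bk}, and so is conditioning on a
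favorable sequence of random updates \citep{lrr}.  What we contribute
is the observation that, once the posterior is written in the form
\eqref{eq:product} below, nothing else is required.

Section~\ref{sec:model} describes the model and the samplers, and
states the theorem of \citet{bhjk} together with its strengthening.
Section~\ref{sec:discussion} comments on the scope of the argument.
The strengthened result is proved in Appendix~\ref{app:uniform}, and
the original theorem is deduced in Appendix~\ref{app:original}.

\section{Linear Regression with Scale Mixture Errors and Independent Priors}
\label{sec:model}

Write $\reals_+=(0,\infty)$, and let $h$ be a probability density on
$\reals_+$.  The data $y=(y_1,\dots,y_m)$, with $m \ge 2$, follow the
model
\[
y_i \mid \beta,\sigma^2,z \sim \mathrm{N}(x_i^T\beta,\sigma^2/z_i) \;,
\qquad z_i \sim h \;,
\]
independently over $i$, where $x_1^T,\dots,x_m^T$ are the rows of a
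known $m\times p$ matrix $X$.  The priors $\beta \sim
\mathrm{N}_p(\mu,\Sigma)$ and $\sigma^2 \sim
\mathrm{IG}(\alpha,\gamma)$ are proper and independent.  We work with
the precision $\tau=1/\sigma^2$, which leaves total variation
distances unchanged, and we suppress conditioning on $y$.

Let $P$ be the prior of $\beta$, let $G$ be the gamma distribution
with shape $\alpha+m/2$ and rate $\gamma$, and put
\[
w(\beta,\tau,z) = \exp\bigg\{ -\frac{\tau}{2} \sum_{i=1}^m z_i
(y_i-x_i^T\beta)^2 \bigg\} \;.
\]
Multiplying the likelihood by the priors gives the complete data
posterior
\begin{equation}
\label{eq:posterior}
\pi(d\beta,d\tau,dz) \propto w(\beta,\tau,z)\,P(d\beta)\,G(d\tau)
\prod_{i=1}^m \sqrt{z_i}\,h(z_i)\,dz_i \;.
\end{equation}
The target $\Pi$ is its $(\beta,\tau)$-marginal.  Each full
conditional is obtained by normalizing \eqref{eq:posterior} in one
block.  In particular, given $(\beta,\tau)$, the $z_i$ are independent
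with densities
\begin{equation}
\label{eq:zcond}
\pi(z_i\mid\beta,\tau) \propto \sqrt{z_i}\,h(z_i) \exp\Big\{
-\frac{\tau z_i}{2}(y_i-x_i^T\beta)^2 \Big\} \;.
\end{equation}
Fix $r\in(0,1)$.  Both samplers have state space $\reals^p\times
\reals_+$, and each draw below is made from the full conditional given
the latest values of the other two blocks.

\bigskip
\hrule
\medskip
\noindent \textit{One iteration of the SS Gibbs sampler} (Mtf
$K_{\mathrm{SS}}$): Draw $z$, then $\tau$, then $\beta$.

\medskip
\noindent \textit{One iteration of the HS Gibbs sampler} (Mtf
$K_{\mathrm{HS}}$): Draw $z$, and independently flip a coin that lands
heads with probability $r$.  On heads draw $\tau$, and on tails draw
$\beta$.
\medskip
\hrule
\bigskip

Since a draw from a full conditional preserves $\pi$, both chains
leave $\Pi$ invariant.  To state the theorem of \citet{bhjk}, define
\[
D(\beta,\tau) = \frac{\sum_{i=1}^m E[z_i\mid\beta,\tau]\,
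  (y_i-x_i^T\beta)^2}{m+2\alpha-2} \;, \qquad R(\beta) =
\Vert y-X\beta \Vert^2+\beta^T\Sigma^{-1}\beta \;, \qquad V(\tau) =
\tau+\frac{1}{\tau} \;.
\]

\begin{theorem}[{\citealp[Theorem~2]{bhjk}}]
\label{thm:original}
Let $h$ be any mixing density.
\begin{enumerate}[(i)]
\item The SS chain is geometrically ergodic if, for some
  $\psi_1\in[0,1)$ and $L_1\in\reals$,
\[
D(\beta,\tau) \le \psi_1 \big[ R(\beta)+V(\tau) \big]+L_1 \quad
\text{for all } (\beta,\tau) \in \reals^p\times\reals_+ \;.
\]
\item The HS chain is geometrically ergodic for every $r\in(0,1)$ if,
  for some $\psi_2>0$, $\psi_3\in[0,1)$ and $L_2\in\reals$,
\[
D(\beta,\tau) \le \psi_2 R(\beta)+\psi_3 V(\tau)+L_2 \quad \text{for
  all } (\beta,\tau) \in \reals^p\times\reals_+ \;.
\]
\end{enumerate}
\end{theorem}

The samplers, and the hypotheses on $D$, require \eqref{eq:zcond} to
be a probability density at every state.  At a state where some
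residual $y_i-x_i^T\beta$ vanishes, this requirement reads
\begin{equation}
\label{eq:half}
\int_0^\infty \sqrt{z}\,h(z)\,dz < \infty \;.
\end{equation}
Such a state exists whenever $X\ne0$, so \eqref{eq:half} is then
already contained in the hypotheses of Theorem~\ref{thm:original}.
The next result shows that it is the only part of those hypotheses
that is needed.

\begin{theorem}
\label{thm:uniform}
Under \eqref{eq:half}, the SS and HS chains are uniformly ergodic.
Specifically, there is an $\varepsilon>0$ such that, for every
starting point $s$, every $n \ge 1$ and every $r\in(0,1)$,
\[
\tv{K_{\mathrm{SS}}^n(s,\cdot)-\Pi} \le (1-\varepsilon)^{\lfloor n/2
  \rfloor} \qquad \text{and} \qquad \tv{K_{\mathrm{HS}}^n(s,\cdot)-\Pi}
\le \big( 1-r^2(1-r)\varepsilon \big)^{\lfloor n/3 \rfloor} \;.
\]
\end{theorem}

Consider the two families of examples in \citet{bhjk}.  A
$\mathrm{Gamma}(\nu/2,\nu/2)$ mixing density, which gives Student's
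$t$ errors, satisfies \eqref{eq:half} for every $\nu>0$.  An
$\mathrm{IG}(a,1)$ mixing density satisfies it exactly when $a>1/2$.
In neither case does Theorem~\ref{thm:uniform} restrict the sample
size or the prior.

\section{Discussion}
\label{sec:discussion}

The proof of Theorem~\ref{thm:uniform} uses neither the normality of
$P$, nor the gamma form of $G$, nor the linearity of $x_i^T\beta$.  It
holds as written for any proper prior on $\beta$, any measurable
regression function, and any independent proper prior on $\tau$ with a
finite moment of order $m/2$.  It also covers the random scan Gibbs
sampler, which makes the five consecutive draws $\tau,z,\beta,z',\tau'$
with a fixed positive probability.  On the other hand, our
$\varepsilon$ is at most $2^{-(m+1)}$, so the bounds are qualitative
and should not be used to choose a burn-in or to rank the scans.

\vspace*{8mm}
\noindent {\LARGE \bf Appendices}
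\appendix

\section{Proof of Theorem~\ref{thm:uniform}}
\label{app:uniform}

The only outside result used here is Doeblin's criterion
\citep[Theorem~8]{rr}: if an Mtf $K$ has invariant probability
distribution $\Pi$, and if $K^k(s,\cdot)$ dominates one fixed measure
of mass $\delta>0$ for all $s$, then $\tv{K^n(s,\cdot)-\Pi} \le
(1-\delta)^{\lfloor n/k \rfloor}$ for all $s$ and $n$.

By \eqref{eq:half}, there is a probability distribution $F$ with
density proportional to $\sqrt{z}\,h(z)$.  With $F^m$ denoting its
$m$-fold product, \eqref{eq:posterior} becomes
\begin{equation}
\label{eq:product}
\pi(d\beta,d\tau,dz) \propto w(\beta,\tau,z)\,P(d\beta)\,G(d\tau)\,
F^m(dz) \;, \qquad 0<w\le1 \;.
\end{equation}
In particular, the posterior is proper.  Choose $M$ so large that $G$
and $F$ each give $(0,M]$ probability at least $1/2$.

\begin{lemma}
\label{lem:two}
The following hold for all values of the conditioning variables.
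\begin{enumerate}[(a)]
\item $\Pr(\tau\le M\mid\beta,z)\ge 1/2$ and $\Pr(\max_i z_i\le
  M\mid\beta,\tau)\ge 2^{-m}$.
\item $\pi(d\beta\mid\tau,z)\ge w(\beta,\tau,z)P(d\beta)$ and
  $\pi(dz\mid\beta,\tau)\ge w(\beta,\tau,z)F^m(dz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditional distribution of $\tau$, and that of each of the
conditionally independent $z_i$, is proportional to $e^{-ct}Q(dt)$,
where $c\ge0$ and $Q$ is $G$ or $F$.  It gives $(0,M]$ at least half
of its mass, because
\[
\int_{(0,M]} e^{-ct}\,Q(dt) \;\ge\; \tfrac12 e^{-cM} \;\ge\;
\int_{(M,\infty)} e^{-ct}\,Q(dt) \;.
\]
(b) Each left side equals the right side divided by its total mass,
which is at most one since $w\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
From any starting point $s$, run the SS chain for two iterations, or
run the HS chain for three iterations conditionally on the flips being
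heads, tails, heads.  Grouped by iteration, the draws are
\[
\text{SS:} \quad (z,\tau,\beta),\ (z',\tau',\beta') \;; \qquad\qquad
\text{HS:} \quad (z^\circ,\tau),\ (z,\beta),\ (z',\tau') \;.
\]
In both cases $\tau$ and $z$ are drawn, in some order, and are
followed by $\beta$, $z'$ and $\tau'$.

By Lemma~\ref{lem:two}(a), with probability at least $2^{-(m+1)}$ none
of $\tau,z_1,\dots,z_m$ exceeds $M$.  By Lemma~\ref{lem:two}(b), the
distribution of $(\beta,z')$ given all earlier draws dominates
$w(\beta,\tau,z)\,w(\beta,\tau,z')\,P(d\beta)\,F^m(dz')$.  Since $w$
is nonincreasing in $\tau$ and in each $z_i$, the distribution of
$(\beta,z')$ therefore dominates
\[
\xi(d\beta,dz') := 2^{-(m+1)}\, w\big(\beta,M,(M,\dots,M)\big)\,
w(\beta,M,z')\,P(d\beta)\,F^m(dz') \;.
\]
This measure does not depend on $s$, and its mass $\varepsilon$ is
positive because $w>0$.

The remaining draws depend on the past only through $(\beta,z')$.
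Thus the final state, which is $(\beta',\tau')$ for SS and
$(\beta,\tau')$ for HS, is generated from $(\beta,z')$ by a fixed
Markov kernel, $T_{\mathrm{SS}}$ or $T_{\mathrm{HS}}$.  Accounting for
the probability of the three flips, we obtain
\[
K_{\mathrm{SS}}^2(s,\cdot) \ge \xi T_{\mathrm{SS}} \qquad \text{and}
\qquad K_{\mathrm{HS}}^3(s,\cdot) \ge r^2(1-r)\,\xi T_{\mathrm{HS}}
\qquad \text{for all } s \;.
\]
Both $\xi T_{\mathrm{SS}}$ and $\xi T_{\mathrm{HS}}$ have mass
$\varepsilon$, so Doeblin's criterion gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:original}}
\label{app:original}

If some residual vanishes at some state, then \eqref{eq:half} holds,
as noted in Section~\ref{sec:model}, and Theorem~\ref{thm:uniform}
gives both parts.  This settles every problem with $X\ne0$.

What is left is the degenerate case in which $X=0$ and every $y_i$ is
nonzero, so that $\beta$ is absent from the likelihood.  We include it
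because Theorem~\ref{thm:original} does not formally exclude it.  The
posterior is proper, since $\sqrt{\tau z}\,e^{-\tau z y_i^2/2}\le
1/|y_i|$, and it factors as $\Pi=P\times\Pi_\tau$.  Let $K$ be the Mtf
that moves from $\tau$ to $\tau'$ by drawing $z$ and then $\tau'$.  We
use Harris' theorem \citep[Theorem~1.2]{hm}: if $KV\le\psi V+L$ for a
finite function $V\ge0$ and some $\psi<1$, and if on each sublevel set
of $V$ the measures $K(\tau,\cdot)$ dominate a common nonzero measure,
then $K$ is geometrically ergodic.

Given $z$, the variable $\tau'$ is gamma with shape $\alpha+m/2$ and
rate $\gamma+\frac12\sum_i z_iy_i^2$, so
\[
KV(\tau) \le \frac{m+2\alpha}{2\gamma}+\frac{2\gamma}{m+2\alpha-2} +
D(0,\tau) \;.
\]
Either hypothesis, taken at $\beta=0$, now gives the drift inequality.
If $V(\tau)\le d$, then $1/d\le\tau\le d$, and \eqref{eq:zcond} is at
least $\sqrt{z_i}\,h(z_i)e^{-dz_iy_i^2/2} \big/ \int_0^\infty
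\sqrt{t}\,h(t)e^{-ty_i^2/(2d)}\,dt$, which gives the minorization.
Hence $\tv{K^n(\tau,\cdot)-\Pi_\tau}\le C(\tau)\rho^n$ for some
$\rho<1$.

After $n\ge1$ iterations, the SS chain has distribution $P\times
K^n(\tau,\cdot)$, which proves (i).  Given that $N<n$ of the first $n$
flips are heads, the HS chain has distribution $P\times
K^N(\tau,\cdot)$.  Its distance from $\Pi$ is thus at most
$r^n+C(\tau)E[\rho^N]=r^n+C(\tau)(1-r+r\rho)^n$, which proves (ii).
\qed

\begin{remark}
One might try to read Theorem~\ref{thm:original} more broadly, by
deleting the states at which a residual vanishes and allowing
\eqref{eq:half} to fail.  That version is false.  Take $m=2$, $p=1$,
$x_1=x_2=1$, $y_1=y_2=0$, $\alpha=3$, and $h(z)=z^{-5/4}/4$ on
$(1,\infty)$.  For $\beta\ne0$, the conditional density of
$t=\tau\beta^2z_i$ is proportional to $t^{-3/4}e^{-t/2}$ on
$(\tau\beta^2,\infty)$.  This is a shifted exponential density times a
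decreasing function, so $E[t]\le\tau\beta^2+2$.  It follows that
$D(\beta,\tau)\le(2\beta^2+4/\tau)/6$, and both hypotheses hold for
all $\beta\ne0$.  However, for each $\tau$ the likelihood is of order
$1/|\beta|$ as $\beta\to0$, so the posterior is improper.
\end{remark}

\end{document}
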